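\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}

\def\Set{{\rm Set}}
\def\Cat{{\rm Cat}}
\def\GTop{{\rm GTop}}
\def\Hom{{\rm Hom}}
\def\Fact{{\rm Fact}}
\def\colim{\mathop{\rm colim}}
\def\B{{\mathcal B}}
\def\E{{\mathcal E}}
\def\G{{\mathcal G}}
\def\O{{\mathcal O}}
\def\T{{\mathcal T}}
\def\Z{{\mathcal Z}}
\def\A{{\mathbb A}}
\def\N{{\mathbb N}}
\def\dn{{\downarrow}}

\title{Exponentiable Morphisms of Presheaf Toposes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A functor $p\colon C\to D$ between small categories induces a geometric morphism $\Set^C\to\Set^D$. Giraud and Conduch\'e determined when $p$ is exponentiable in $\Cat$. For the geometric morphism, only partial conditions on $p$ have been available, even when $C$ and $D$ are posets. We show that every exponentiable geometric morphism between presheaf toposes is essential, and that the morphism induced by $p$ is exponentiable if and only if $p$ satisfies the Giraud-Conduch\'e condition {\it up to retracts} and certain functors of liftings are finitely presentable. Equivalently, $p$ induces a tidy morphism on every coslice. For an isofibration whose domain is Cauchy complete and has finite hom-sets, the retracts can be omitted. In general, neither kind of exponentiability implies the other, even for Cauchy complete categories.
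\end{abstract}

\section{Introduction}

Given a morphism $f\colon E\to B$ in a category with pullbacks, one says that $f$ is {\it exponentiable} when the endofunctor $-\times_BE$ of the slice over $B$ is a left adjoint. With pullbacks and adjoints understood up to equivalence, the definition also applies to the 2-category $\GTop$ of Grothendieck toposes. A functor $p\colon C\to D$ between small categories induces a geometric morphism $\Set^C\to\Set^D$, and so it can be exponentiable in two senses, in $\Cat$ and in $\GTop$.

\smallskip
The first sense is well understood. By the theorem of Giraud \cite{Giraud} and Conduch\'e \cite{Conduche}, it means that every factorization $p\alpha=vu$ lifts to a factorization of $\alpha$, and that any two liftings are joined by a zigzag. For toposes, the basic result is due to Johnstone and Joyal \cite{JJ}, who proved that a topos is exponentiable precisely when it is a continuous category (see \cite{AL} for $\infty$-toposes). In particular, every presheaf topos is exponentiable over $\Set$. Over another base, however, continuity is a statement about all filtered colimits internal to that base, and it is not apparent which functors satisfy it.

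\smallskip
Some partial answers are known. Exponentiable inclusions of toposes were identified with locally closed inclusions by Niefield \cite{incl}, and Bunge and Niefield \cite{BN} related these to subcategories with unique factorization lifting. In \cite{posets}, Niefield took up the problem for an order-preserving map $p$ of posets. She showed that if $p$ is exponentiable in $\GTop$, then it is exponentiable as a map of Alexandrov spaces, and that the latter means exponentiability in the category of posets together with a compactness condition. This necessary condition is not sufficient. To our knowledge, no necessary and sufficient condition on $p$ itself has been given, even for posets.

\smallskip
In this paper, we solve the problem for all geometric morphisms between presheaf toposes. We show that an exponentiable one is always essential, so that it comes from a functor $p\colon C\to D$ once idempotents are split in $D$. We then show that $p$ is exponentiable in $\GTop$ if and only if it satisfies two conditions (Theorem~\ref{main}). The first is the Giraud-Conduch\'e condition, except that the middle object of a factorization need only be a retract of the image of the middle object of its lifting. The second asks that, for each $u\colon pc\to d$, the morphisms out of $c$ whose images factor through $u$ form a finitely presentable functor on $d\dn p$. Together, they say that each functor $c\dn C\to pc\dn D$ induces a tidy morphism, in the sense of Moerdijk and Vermeulen \cite{MV}.

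\smallskip
The proof uses two ideas from \cite{JJ}. One is the reduction to the object classifier. The other is the extraction of approximations from the universal object of an exponential. We also use the base change theorem for tidy morphisms from \cite{MV}. Lifting up to retracts is familiar from the study of open and locally connected morphisms of presheaf toposes \cite[C3.1, C3.3]{Elephant}.

\smallskip
Section~2 contains the facts we need about toposes over a base, and the characterization is proved in Section~3. In Section~4, we compare it with the Giraud-Conduch\'e condition, obtain explicit criteria for posets and finite categories, and show by an example that the retracts cannot be avoided in general.

\section{Toposes over a Base}

The 2-cells of $\GTop$ are natural transformations between inverse image functors. Slices, limits, adjoints, and representability are all meant in the bicategorical sense, and our general reference is \cite{Elephant}. Each slice $\GTop/\B$ has small weighted limits. By the Yoneda lemma, the representable pseudo-functors $(\GTop/\B)^{op}\to{\rm CAT}$ are therefore closed under small weighted limits, computed pointwise.

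\smallskip
Fix a geometric morphism $f\colon\E\to\B$. For a topos $\G$ over $\B$, we write $\E_\G=\G\times_\B\E$, with projection $\pi\colon\E_\G\to\G$. For example, $\E_{\B/Y}\simeq\E/f^*Y$. A morphism $k\colon\G'\to\G$ over $\B$ induces an inverse image functor $\E_\G\to\E_{\G'}$, which we also denote by $k^*$ and call {\it base change}. Objects of $\B$ and $\E$ will often keep their names after base change.

\smallskip
The first lemma is due to Johnstone and Joyal \cite{JJ}. We include a proof, since we need it over a base.

\begin{lemma}\label{classifier}
The morphism $f$ is exponentiable if and only if the pseudo-functor $\G\mapsto\E_\G$ is representable.
\end{lemma}

\begin{proof}
Call a $\B$-topos $\Z$ {\it good} if $\G\mapsto\Hom_\B(\E_\G,\Z)$ is representable. Then $f$ is exponentiable if and only if every $\Z$ is good. If $\O$ is the object classifier, then $\Hom_\B(\E_\G,\B\times\O)\simeq\E_\G$. So we must show that every $\Z$ is good, provided that $\B\times\O$ is.

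Good toposes are closed under weighted limits. Present a topos $\Z$ by a site $K$ with finite limits. A diagram of shape $K$ preserves finite limits and covers precisely when a certain set of morphisms, constructed from it by finite limits and colimits, are invertible. Taking their coproduct, we see that $\Z$ is the inverter of a 2-cell between two morphisms from the cotensor $\O^K$ to $\O$. Since $\B\times-$ preserves weighted limits, $\B\times\Z$ is good. Finally, a $\B$-topos $z\colon\Z\to\B$ is the pullback, in $\GTop/\B$, of $1\times z\colon\B\times\Z\to\B\times\B$ along the diagonal $\B\to\B\times\B$, and so it is good as well.
\end{proof}

Suppose $\A$ is an internal category in $\B$, with object of objects $A$, and let $\B^\A$ denote the topos of internal diagrams. Its pullback to $\G$ is the diagram topos $\G^\A$ \cite[B3.2]{Elephant}. By a {\it presentation} of $f$, we mean an inclusion $j\colon\E\to\B^\A$ over $\B$. A presentation exists by the Giraud-Diaconescu theorem \cite[B3.3]{Elephant}, and it pulls back to an inclusion $j_\G\colon\E_\G\to\G^\A$, for every $\G$.

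\smallskip
The underlying object functor $\G^\A\to\G/A$ is faithful and conservative, and commutes with base change. Its left adjoint is $M\mapsto M\times_AP$, where $P$ is the free diagram on the terminal object of $\B/A$. Put $V=j^*P$. This is an object of $\E$ over $f^*A$, and so $f$ induces a geometric morphism
$$f_V\colon\E/V\to\B/A.$$
Let $N_\G\colon\E_\G\to\G/A$ be the direct image of $j_\G$ followed by the underlying object functor. Its left adjoint is $M\mapsto\pi^*M\times_AV$. It follows that $N_\G$ is also $V\times-$ followed by the direct image of the pullback of $f_V$ to $\G$. Since $N_\G$ is faithful, the counit
\begin{equation}\label{counit}
\pi^*N_\G(F)\times_AV\to F
\end{equation}
is an epimorphism, for every $F$ in $\E_\G$.

\smallskip
Recall that $q\colon\mathcal F\to\mathcal H$ is {\it tidy} if, for every object $Y$ of $\mathcal H$, the direct image of $q/Y$ commutes with colimits indexed by filtered internal categories in $\mathcal H/Y$. Tidy morphisms are stable under pullback, and their direct images commute with base change, i.e., every pullback square of a tidy morphism satisfies the Beck-Chevalley condition (see \cite[Corollary III.4.9]{MV} or \cite[C3.4.11]{Elephant}).

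\begin{lemma}\label{sufficient}
If $f$ has a presentation for which $f_V$ is tidy, then $f$ is exponentiable.
\end{lemma}

\begin{proof}
The pseudo-functor $\G\mapsto\G$ is represented by $\B\times\O$. An $\A$-diagram in $\G$ is an object with a morphism to $A$ and an action morphism, subject to equations. Thus, $\G\mapsto\G^\A$ is obtained from $\G\mapsto\G$ by inserters and equifiers, and so it is representable.

Given $k\colon\G'\to\G$ over $\B$, consider the canonical transformation $k^*(j_\G)_*\to(j_{\G'})_*k^*$. On underlying objects, it is $k^*N_\G\to N_{\G'}k^*$, which is a Beck-Chevalley transformation for a pullback of $f_V$. Hence, it is invertible. Therefore, the functors $(j_\G)_*$ form a pseudo-natural transformation, and the units $1\to(j_\G)_*j_\G^*$ form a modification. As $j_\G$ is an inclusion, $\G\mapsto\E_\G$ is the inverter of this modification. So it is representable, and Lemma~\ref{classifier} applies.
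\end{proof}

In general, $N_\G$ does not commute with base change. When $f$ is exponentiable, there is a substitute which does.

\begin{lemma}\label{universal}
Suppose $f$ is exponentiable, and fix a presentation. Then there are functors $S\colon\E_\G\to\G/A$, for all $\B$-toposes $\G$, and epimorphisms
$$\varepsilon_F\colon\pi^*S(F)\times_AV\to F,$$
natural in $F$, such that $S$ preserves filtered colimits, and both $S$ and $\varepsilon$ commute with base change.
\end{lemma}

\begin{proof}
Let $\T$ represent $\G\mapsto\E_\G$, with universal object $U$ in $\E_\T$. Let $F\mapsto\chi_F$ denote the equivalence $\E_\G\simeq\Hom_\B(\G,\T)$, so that $\chi_F^*U\cong F$, naturally in $F$. Define $S(F)=\chi_F^*N_\T(U)$, and let $\varepsilon_F$ be the image under $\chi_F^*$ of the epimorphism (\ref{counit}) for $U$. A morphism $F\to F'$ corresponds to a 2-cell $\chi_F\to\chi_{F'}$ over $\B$, and so $S$ is a functor and $\varepsilon$ is natural. Both commute with base change, since $\chi_{k^*F}\cong\chi_Fk$. Finally, filtered colimits in $\Hom_\B(\G,\T)$ are computed pointwise on inverse image functors, and so $S$ preserves them.
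\end{proof}

\section{Exponentiability of Morphisms of Presheaf Toposes}

From now on, $C$ and $D$ are small categories. We work with covariant functors, so the corresponding statements for contravariant presheaves are obtained by passing to opposite categories. We write $h_c=C(c,-)$ and $h_d=D(d,-)$. A functor $p\colon C\to D$ induces a geometric morphism $\Set^C\to\Set^D$ whose inverse image $p^*$ is composition with $p$, and we say $p$ is {\it exponentiable in $\GTop$} when this morphism is. By convention, connected categories are nonempty.

\smallskip
Suppose $\alpha\colon c\to c'$ is in $C$ and $p\alpha=vu$, where $u\colon pc\to d$ and $v\colon d\to pc'$. A {\it lifting up to retracts} of this factorization is a tuple $(m,\beta,\gamma,i,r)$, consisting of morphisms
$$c\xrightarrow{\ \beta\ }m\xrightarrow{\ \gamma\ }c'\qquad\hbox{and}\qquad d\xrightarrow{\ i\ }pm\xrightarrow{\ r\ }d$$
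such that
$$\gamma\beta=\alpha,\qquad ri=1_d,\qquad p\beta=iu,\qquad p\gamma=vr.$$
These liftings form a category $\Fact(\alpha;u,v)$. A morphism from $(m,\beta,\gamma,i,r)$ to $(m',\beta',\gamma',i',r')$ is a morphism $\theta\colon m\to m'$ satisfying
$$\theta\beta=\beta',\qquad\gamma'\theta=\gamma,\qquad(p\theta)i=i',\qquad r'(p\theta)=r.$$

The objects of the comma category $d\dn p$ are pairs $(m,i)$ with $i\colon d\to pm$. For $c$ in $C$ and $u\colon pc\to d$, define $H_{c,u}\colon d\dn p\to\Set$ by
$$H_{c,u}(m,i)=\{\beta\colon c\to m\mid p\beta=iu\}.$$
Under the equivalence $\Set^{d\dn p}\simeq\Set^C/p^*h_d$, this is the pullback of the canonical morphism $h_c\to p^*h_{pc}$ along the morphism $p^*h_d\to p^*h_{pc}$ induced by $u$. We will be concerned with the following two conditions on $p$.

\begin{description}
\item[{\rm (R)}] $\Fact(\alpha;u,v)$ is connected, for all $\alpha$ and all factorizations $p\alpha=vu$.
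\item[{\rm (F)}] $H_{c,u}$ is finitely presentable in $\Set^{d\dn p}$, for all $c$ and all $u\colon pc\to d$.
\end{description}

Let $p_c\colon c\dn C\to pc\dn D$ denote the functor induced by $p$. Its geometric morphism is $\Set^C/h_c\to\Set^D/h_{pc}$.

\begin{lemma}\label{tidy}
If $p$ satisfies {\rm (R)} and {\rm (F)}, then $p_c$ induces a tidy morphism, for every $c$.
\end{lemma}

\begin{proof}
Write $q\colon K\to L$ for $p_c$. Given $\ell$ in $L$ and an object $(x,v)$ of $\ell\dn q$, let $R(x,v)$ be the category of tuples $(m,\gamma,i,r)$, where $\gamma\colon m\to x$, $i\colon\ell\to qm$, and $r\colon qm\to\ell$ satisfy $ri=1$ and $q\gamma=vr$. Its morphisms are those $\theta\colon m\to m'$ which commute with $\gamma$, $i$, and $r$, as above. If $\ell$ is $u\colon pc\to d$ and $x$ is $\alpha\colon c\to c'$, then $\ell\dn q$ is the category of elements of $H_{c,u}$, and $R(x,v)=\Fact(\alpha;u,v)$. Thus, for every $\ell$,
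\begin{description}
\item[{\rm (1)}] $\lim\colon\Set^{\ell\dn q}\to\Set$ preserves filtered colimits; and
\item[{\rm (2)}] $R(x,v)$ is connected, for all $(x,v)$ in $\ell\dn q$.
\end{description}
We will show that any functor $q$ with these properties induces a tidy morphism.

For $Y$ in $\Set^L$, the morphism $q/Y$ is induced by the functor from the category of elements of $q^*Y$ to that of $Y$. This functor has the same comma categories as $q$. It also has the same categories $R(x,v)$, since $Y(r)Y(i)y=y$, for all $y\in Y(\ell)$. So it suffices to treat $Y=1$.

A filtered internal category in $\Set^L$ is a functor $W\colon L\to\Cat$ with filtered values. Write $v\cdot w$ for $W(v)(w)$. A $q^*W$-diagram in $\Set^K$ is a set-valued functor $F$ on the category of pairs $(x,w)$, with $w$ in $W(qx)$. Fix $\ell$, and define $F_1,F_2\colon\ell\dn q\to\Set$ by
$$F_1(x,v)=\colim_{w\in W(\ell)}F(x,v\cdot w)\qquad\hbox{and}\qquad F_2(x,v)=\colim_{w\in W(qx)}F(x,w).$$
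The functors $W(v)$ induce a natural transformation $\phi\colon F_1\to F_2$. The comparison $\colim q_*F\to q_*\colim F$, evaluated at $\ell$, is the composite
$$\colim_{w\in W(\ell)}\ \lim_{(x,v)}F(x,v\cdot w)\longrightarrow\lim F_1\xrightarrow{\ \lim\phi\ }\lim F_2.$$
The first map is bijective by (1). We construct an inverse of the second.

Let $t=(m,\gamma,i,r)$ be an object of $R(x,v)$. Then $\gamma$ is a morphism $(m,i)\to(x,v)$ of $\ell\dn q$. Since $q\gamma=vr$, it induces maps $F(m,w)\to F(x,v\cdot(r\cdot w))$, natural in $w\in W(qm)$, and hence a map
$$s_t\colon F_2(m,i)\to F_1(x,v).$$
By construction $\phi s_t=F_2(\gamma)$, and $s_t\phi=F_1(\gamma)$ because $ri=1$. For a morphism $\theta\colon t\to t'$, the equations $\gamma'\theta=\gamma$ and $r'(q\theta)=r$ give $s_{t'}F_2(\theta)=s_t$. For a morphism $\psi\colon(x,v)\to(x',v')$, the tuple $\psi t=(m,\psi\gamma,i,r)$ is in $R(x',v')$, and $F_1(\psi)s_t=s_{\psi t}$.

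Given $\xi\in\lim F_2$, put $\eta(x,v)=s_t(\xi(m,i))$. By (2) and the third of these four identities, this is well defined. By the fourth, $\eta\in\lim F_1$. By the first two, $\xi\mapsto\eta$ is inverse to $\lim\phi$.
\end{proof}

We turn to necessary conditions. Let $f\colon\E\to\B$ be any geometric morphism, where $\E=\Set^C$ and $\B=\Set^D$, and let $d$ be an object of $D$. The global sections functor $\Gamma$ of $\B/h_d\simeq\Set^{d\dn D}$ is evaluation at $1_d$, and so it is also the inverse image of a point $\Set\to\B/h_d$. Base change along this point gives an inverse image functor
$$e^*\colon\E/f^*h_d\to\E_d,$$
where $\E_d$ is the fiber of $f$ at $d$. We call a morphism of $\E/f^*h_d$ a {\it $d$-equivalence} if $e^*$ inverts it. The $d$-equivalences are closed under pullbacks and colimits. They include $f^*\nu$, for every morphism $\nu$ of $\B/h_d$ such that $\Gamma\nu$ is bijective.

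\smallskip
We say a morphism $\delta\colon W\to X$ of $\E/f^*h_d$ is {\it $d$-compact} if the natural transformation $-\circ\delta$ has a factorization
$$\Hom(X,-)\xrightarrow{\ \lambda\ }\Sigma\xrightarrow{\ \mu\ }\Hom(W,-)$$
through a functor $\Sigma\colon\E/f^*h_d\to\Set$ which preserves filtered colimits and inverts $d$-equivalences. For a morphism $\sigma$ of $\B$, we write $\sigma^*$ for pullback along $f^*\sigma$.

\begin{lemma}\label{approx}
Suppose $f\colon\Set^C\to\Set^D$ is exponentiable, $Y$ is an object of $\Set^D$, and $X$ is an object of $\Set^C/f^*Y$. Then there are morphisms $M\to Y$ and $\delta\colon W\to X\times_{f^*Y}f^*M$ such that the composite $W\to X$ is an epimorphism, and $\sigma^*\delta$ is $d$-compact, for all $d$ and all $\sigma\colon h_d\to M$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{universal} with $\G=\B/Y$, and let $M=S(X)$. This is an object of $\B$ with morphisms to $Y$ and $A$. Let $W=f^*M\times_{f^*A}V$, and let $\delta$ have as components $\varepsilon_X$ and the projection. Then $W\to X$ is an epimorphism.

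Given $\sigma\colon h_d\to M$, let $y\colon h_d\to Y$ and $a\colon h_d\to A$ be its composites with the two structure morphisms. Then $\sigma^*\delta$ is a morphism $a^*V\to y^*X$. For $F$ in $\E/f^*h_d$, let $\Sigma(F)$ be the set of global sections of $S(F)$ which lie over $a$. Each $\tau\in\Sigma(F)$ determines a morphism
$$\mu(\tau)=\varepsilon_F\circ(f^*\tau\times_AV)\colon a^*V\to F,$$
and $\mu$ is natural in $F$. Since $S$ and $\varepsilon$ commute with base change along $y$, we can regard $\sigma$ as an element of $\Sigma(y^*X)$, and $\mu(\sigma)=\sigma^*\delta$. For $\varphi\colon y^*X\to F$, put $\lambda(\varphi)=\Sigma(\varphi)(\sigma)$. Then $\mu\lambda(\varphi)=\varphi\circ\sigma^*\delta$, by naturality of $\mu$.

Since $S$ also commutes with base change along the point of $\B/h_d$, we have $\Gamma S(F)\cong S(e^*F)$, naturally in $F$, as sets over $A(d)$. So $\Sigma(F)$ is the fiber of $S(e^*F)$ over $a$. Therefore, $\Sigma$ inverts $d$-equivalences and preserves filtered colimits.
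\end{proof}

Recall that $f$ is {\it essential} if $f^*$ has a left adjoint, or equivalently, preserves all limits. When $D$ is Cauchy complete, the essential morphisms $\Set^C\to\Set^D$ are, up to isomorphism, those induced by functors \cite[A4.1]{Elephant}. Note that splitting the idempotents of $D$ does not change $\Set^D$.

\begin{lemma}\label{essential}
Every exponentiable geometric morphism $f\colon\Set^C\to\Set^D$ is essential.
\end{lemma}

\begin{proof}
Fix $c$, and define $z\colon\Set^D\to\Set$ by $z(Z)=(f^*Z)(c)$. It suffices to show that $z$ is a retract of an evaluation functor, for then it preserves limits.

Apply Lemma~\ref{approx} with $Y=1$ and $X=h_c$, and choose an element of $W(c)$ which maps to $1_c$. Since $z$ preserves colimits and $M$ is a colimit of representables, the image of this element in $z(M)$ has the form $z(\sigma)(i)$, for some $\sigma\colon h_d\to M$ and $i\in z(h_d)$. Thus, we get a $d$-compact morphism $\delta'\colon W'\to h_c\times f^*h_d$ and an element $w\in W'(c)$ such that $\delta'(w)=(1_c,i)$. Choose $\Sigma$, $\lambda$, and $\mu$ for $\delta'$.

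For $Z$ in $\Set^D$, consider the morphism of $\Set^D/h_d$ given by
$$\kappa\colon Z(d)\times h_d\to Z\times h_d,\qquad(x,u)\mapsto(Z(u)x,u).$$
It is natural in $Z$, and $\Gamma\kappa$ is bijective. Hence, $\Sigma(f^*\kappa)$ is bijective. An element $x\in z(Z)$ is a morphism $h_c\to f^*Z$, and so we can form
$$\psi_x=\mu\left(\Sigma(f^*\kappa)^{-1}\lambda(x\times1)\right)\colon W'\to Z(d)\times f^*h_d.$$
Then $\psi_x(w)=(\rho(x),i)$, for an element $\rho(x)\in Z(d)$, and $\rho\colon z(Z)\to Z(d)$ is natural in $Z$. By naturality of $\mu$, we have $f^*\kappa\circ\psi_x=(x\times1)\circ\delta'$. Evaluating at $w$ shows that $x$ is the image of $\rho(x)$ under the natural map $Z(d)\to z(Z)$ determined by $i$. So $z$ is a retract of evaluation at $d$.
\end{proof}

\begin{lemma}\label{necessary}
If $p\colon C\to D$ is exponentiable in $\GTop$, then it satisfies {\rm (R)} and {\rm (F)}.
\end{lemma}

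\begin{proof}
Apply Lemma~\ref{approx} with $Y=h_{pc}$ and $X=h_c$, and choose $w\in W(c)$ which maps to $1_c$. Its image in $(p^*M)(c)=M(pc)$ is a morphism $\sigma\colon h_{pc}\to M$, and $\sigma$ is a section of $M\to Y$. Thus, $\sigma^*\delta$ has codomain $h_c$. Its image contains $1_c$, because of $w$, and so it is a split epimorphism.

Given $u\colon pc\to d$, regard $u$ as a morphism $h_d\to h_{pc}$, and write $H=H_{c,u}$. Then $(\sigma u)^*\delta\cong u^*\sigma^*\delta$ is a split epimorphism onto $H$, and it is $d$-compact. Hence, $\Hom(H,-)$ is a retract of the corresponding functor $\Sigma$. So $\Hom(H,-)$ preserves filtered colimits, which proves (F), and it inverts $d$-equivalences.

To prove (R), we construct a $d$-equivalence with codomain $H$. For an object $x=(m,i)$ of $d\dn p$, define $Q_x\colon d\dn p\to\Set$ by
$$Q_x(c',v)=\{(\gamma,r)\mid\gamma\colon m\to c',\ r\colon pm\to d,\ ri=1_d,\ p\gamma=vr\}.$$
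Forgetting $r$ gives a morphism $Q_x\to(d\dn p)(x,-)$. It is a pullback of $p^*\nu$, where $\nu$ is the morphism of $\Set^{d\dn D}$ from the constant functor on the set of retractions of $i$ to $(d\dn D)(i,-)$, whose component at $v$ is $r\mapsto vr$. Since $\nu$ is bijective at $1_d$, the morphism $Q_x\to(d\dn p)(x,-)$ is a $d$-equivalence. It is contravariantly natural in $x$, where $\theta$ acts by $(\gamma,r)\mapsto(\gamma\theta,r(p\theta))$.

Now $H$ is the colimit of the representables $(d\dn p)(x,-)$, indexed by its elements. Taking the corresponding colimit of the $Q_x$, we get a $d$-equivalence $\Lambda\to H$. By the description of colimits of sets, the fiber of $\Lambda(c',v)$ over $\alpha\in H(c',v)$ is the set of components of $\Fact(\alpha;u,v)$. Since $\Hom(H,-)$ inverts $\Lambda\to H$, this morphism has a section $\zeta$. In particular, $\Fact(\alpha;u,v)$ is nonempty.

Let $t=(m,\beta,\gamma,i,r)$ be any of its objects. Then $\gamma$ is a morphism $(m,i)\to(c',v)$ which carries $\beta\in H(m,i)$ to $\alpha$. Suppose $\zeta(\beta)$ is represented by $(m',\beta',\gamma',i',r')$ in $\Fact(\beta;u,i)$. By naturality, $\zeta(\alpha)$ is represented by $t'=(m',\beta',\gamma\gamma',i',r')$. We have $\gamma'\beta'=\beta$, and $p\gamma'=ir'$ gives $(p\gamma')i'=i$ and $r(p\gamma')=r'$. So $\gamma'$ is a morphism $t'\to t$. Therefore, every object lies in the component $\zeta(\alpha)$.
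\end{proof}

\begin{theorem}\label{main}
Every exponentiable geometric morphism $\Set^C\to\Set^D$ is induced by a functor from $C$ to the Cauchy completion of $D$. Moreover, the following are equivalent for any functor $p\colon C\to D$ between small categories.
\begin{description}
\item[{\rm (a)}] $p$ is exponentiable in $\GTop$.
\item[{\rm (b)}] $p$ satisfies {\rm (R)} and {\rm (F)}.
\item[{\rm (c)}] $p_c\colon c\dn C\to pc\dn D$ induces a tidy morphism, for every $c$.
\end{description}
\end{theorem}

\begin{proof}
The first statement follows from Lemma~\ref{essential}. The implications (a)$\Rightarrow$(b) and (b)$\Rightarrow$(c) are Lemmas~\ref{necessary} and \ref{tidy}.

Suppose (c) holds. The functor $D\to\Cat$ given by $d\mapsto p\dn d$ is an internal category $\A$ in $\B=\Set^D$, with object of objects $A=\coprod_ch_{pc}$, and $\B^\A\simeq\Set^{p\dn D}$. The functor $C\to p\dn D$ given by $c\mapsto(c,1_{pc})$ is full and faithful, and it commutes with the functors to $D$. So it induces an inclusion $j\colon\Set^C\to\B^\A$ over $\B$. For this presentation, $P$ is the coproduct of the functors represented by the objects $(c,1_{pc})$. Hence, $V=\coprod_ch_c$, and its morphism to $p^*A$ is the coproduct of the canonical morphisms $h_c\to p^*h_{pc}$. Thus, $\Set^C/V\to\B/A$ is the disjoint union of the morphisms induced by the functors $p_c$, and so it is tidy. By Lemma~\ref{sufficient}, $p$ is exponentiable in $\GTop$.
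\end{proof}

\section{Exponentiability in $\Cat$ and $\GTop$}

Let $\Fact_0(\alpha;u,v)$ denote the full subcategory of $\Fact(\alpha;u,v)$ consisting of the objects with $pm=d$ and $i=r=1_d$. Its morphisms lie in the fiber $C_d$ of $p$ over $d$. The theorem of Giraud and Conduch\'e says that $p$ is exponentiable in $\Cat$ if and only if all the categories $\Fact_0(\alpha;u,v)$ are connected. For $u\colon pc\to d$, define $C_u(c,-)\colon C_d\to\Set$ by
$$C_u(c,m)=\{\beta\colon c\to m\mid p\beta=u\}.$$

\begin{lemma}\label{strict}
If all the categories $\Fact_0(\alpha;u,v)$ are nonempty, then each inclusion $\Fact_0(\alpha;u,v)\to\Fact(\alpha;u,v)$ is bijective on components.
\end{lemma}

\begin{proof}
Let $t=(m,\beta,\gamma,i,r)$ be in $\Fact(\alpha;u,v)$. Lifting $p\beta=iu$, we get $\beta=\theta\beta_-$ with $p\beta_-=u$ and $p\theta=i$. Then $\theta$ is a morphism $t_-\to t$, where $t_-$ is the object of $\Fact_0(\alpha;u,v)$ given by $\beta_-$ and $\gamma\theta$. Similarly, lifting $p\gamma=vr$ gives a morphism $t\to t_+$ with $t_+$ in $\Fact_0(\alpha;u,v)$.

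All objects of $\Fact_0(\alpha;u,v)$ which map to $t$ also map to $t_+$, and so they lie in a single component of $\Fact_0(\alpha;u,v)$. This component is the same for $t$ and $t'$, whenever there is a morphism $t\to t'$. Assigning it to $t$ gives the required inverse.
\end{proof}

\begin{proposition}\label{conduche}
Suppose $p$ is exponentiable in $\Cat$. Then $p$ is exponentiable in $\GTop$ if and only if $C_u(c,-)$ is finitely presentable in $\Set^{C_d}$, for all $c$ and all $u\colon pc\to d$.
\end{proposition}

\begin{proof}
Condition (R) holds by Lemma~\ref{strict}. Consider the full and faithful functor $C_d\to d\dn p$ given by $m\mapsto(m,1_d)$. The value at $(c',v)$ of the left Kan extension of $C_u(c,-)$ along it is the disjoint union, over $\alpha\in H_{c,u}(c',v)$, of the sets of components of $\Fact_0(\alpha;u,v)$. So this Kan extension is $H_{c,u}$. Left Kan extension along a full and faithful functor is full and faithful, and its right adjoint preserves colimits. Hence, it preserves and reflects finite presentability, and the result follows from Theorem~\ref{main}.
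\end{proof}

Grothendieck opfibrations are exponentiable in $\Cat$, and for them each $C_u(c,-)$ is representable. Functors with unique factorization lifting are exponentiable in $\Cat$ and have discrete fibers. Thus, we get:

\begin{corollary}
Every Grothendieck opfibration is exponentiable in $\GTop$. A functor with unique factorization lifting is exponentiable in $\GTop$ if and only if each $u\colon pc\to d$ has only finitely many liftings with domain $c$.
\end{corollary}

For many categories $C$, exponentiability in $\Cat$ is also necessary. Since it is not invariant under equivalence, we will assume that $p$ is an {\it isofibration}, i.e., that every isomorphism $pc\to d$ lifts to an isomorphism with domain $c$. This can always be arranged by replacing $C$ with an equivalent category. The hypothesis on endomorphisms below holds whenever the hom-sets of $C$ are finite.

\begin{theorem}\label{periodic}
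Suppose $C$ is Cauchy complete, every endomorphism in $C$ has an idempotent positive power, and $p\colon C\to D$ is an isofibration. Then $p$ is exponentiable in $\GTop$ if and only if
\begin{description}
\item[{\rm (i)}] $p$ is exponentiable in $\Cat$; and
\item[{\rm (ii)}] $C_u(c,-)$ is finitely presentable, for all $c$ and all $u\colon pc\to d$.
\end{description}
\end{theorem}

\begin{proof}
By Theorem~\ref{main}, Lemma~\ref{strict}, and Proposition~\ref{conduche}, it suffices to show that (R) and (F) imply that each $\Fact_0(\alpha;u,v)$ is nonempty. Fix $c$ and $u$. We must show that $H=H_{c,u}$ is generated by its elements at objects of the form $(n,1_d)$.

Call a morphism $\gamma\colon(m,i)\to(c',v)$ of $d\dn p$ {\it null} if $p\gamma=vr$, for some retraction $r$ of $i$. A composite in $d\dn p$ is null whenever one of its factors is. By (R), every element of $H$ is the image of an element under a null morphism. By (F), $H$ has a finite set of generators. Thus, each generator is the image of a generator under a null morphism. Iterating, and using finiteness, we see that each generator is the image of a generator $\beta\in H(m,i)$ such that $\omega\beta=\beta$, for some null endomorphism $\omega$ of $(m,i)$.

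Replacing $\omega$ by a power, we may assume that it is idempotent. Write $p\omega=ir$ with $ri=1_d$, and split $\omega$ as $\omega=st$, where $t\colon m\to n$, $s\colon n\to m$, and $ts=1_n$. Then $(ps,pt)$ and $(i,r)$ are two splittings of $p\omega$, and so they are isomorphic. Since $p$ is an isofibration, we may assume that $pn=d$, $ps=i$, and $pt=r$. Then $t\beta\in H(n,1_d)$, and $\beta$ is its image under $s\colon(n,1_d)\to(m,i)$, as required.
\end{proof}

A functor from a finite category to finite sets is finitely presentable. Hence:

\begin{corollary}
An isofibration whose domain is finite and Cauchy complete is exponentiable in $\GTop$ if and only if it is exponentiable in $\Cat$.
\end{corollary}

We can now complete the answer for posets. To compare with \cite{posets}, where contravariant presheaves are used, the order should be reversed.

\begin{corollary}\label{posets}
An order-preserving map $p\colon P\to B$ of posets is exponentiable in $\GTop$ if and only if
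\begin{description}
\item[{\rm (i)}] $\{y\in P_b\mid x\le y\le z\}$ is connected, whenever $x\le z$ and $px\le b\le pz$; and
\item[{\rm (ii)}] whenever $px\le b$, the set $U=\{y\in P_b\mid x\le y\}$ has a finite subset $F$ such that $\{y\in F\mid y\le z\}$ is connected, for all $z\in U$.
\end{description}
\end{corollary}

\begin{proof}
Theorem~\ref{periodic} applies, and (i) is the Giraud-Conduch\'e condition. The functor $C_u(x,-)$ is the subterminal object of $\Set^{P_b}$ determined by $U$. If $F$ is as in (ii), then this object is the finite colimit of the representables $h_y$, for $y\in F$.

Conversely, suppose it has a finite presentation. Let $F$ consist of the elements of $U$ at which the generators and the relations occur. Given $z\in U$, there is a generator below $z$, and any two generators below $z$ are identified by a chain of relations occurring below $z$. Also, each relation occurs above some generator. So $\{y\in F\mid y\le z\}$ is connected.
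\end{proof}

\begin{example}
The two conditions are independent. Let $P=\{x,y_1,y_2,z\}$ with $x<y_k<z$ and $y_1,y_2$ incomparable, and map $P$ onto $\{0<1<2\}$ by height. This map satisfies (ii). The sets in (i) are nonempty, which is all that exponentiability in the category of posets requires, but $\{y_1,y_2\}$ is not connected.

Next, let $P=\{x,y_1,y_2,z_1,z_2,\dots\}$, ordered by $x<y_k<z_n$, for all $k$ and $n$. Map $x$ to $0$ and all other elements to $1$ in $\{0<1\}$. This map satisfies (i), and so it is exponentiable in $\Cat$. The set $U=P_1$ is generated by $y_1$ and $y_2$, but a subset $F$ as in (ii) would have to contain every $z_n$. So the map is not exponentiable in $\GTop$.
\end{example}

We conclude by showing that the hypothesis on endomorphisms cannot be dropped from Theorem~\ref{periodic}. Thus, the retracts in (R) are needed even for Cauchy complete categories.

\begin{example}
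Let $M$ be the monoid of injections $\N\to\N$, and let $J$ be the two-sided ideal of those whose image has infinite complement. Let $E=\{1,e\}$ with $e^2=e$. Consider the submonoid $C=(M\times\{1\})\cup(J\times\{e\})$ of $M\times E$, and the projection $p\colon C\to E$. The fiber of $p$ is $M$.

First, $p$ is exponentiable in $\Cat$. If $u$ or $v$ is $1$, then $\Fact_0(\alpha;u,v)$ has an initial or a terminal object. Suppose $u=v=e$. Sending a factorization $\alpha=\gamma\beta$ to ${\rm im}\,\gamma\setminus{\rm im}\,\alpha$ gives an equivalence between $\Fact_0(\alpha;e,e)$ and the poset of infinite, co-infinite subsets of $\N\setminus{\rm im}\,\alpha$. Any two such subsets contain infinite subsets whose union is still co-infinite, and so this poset is connected.

The functors $C_u(c,-)$ are the left $M$-sets $M$ and $J$, and we claim that $J$ is finitely presentable. Let $a(n)=2n$, so that $m\mapsto ma$ maps $M$ onto $J$. Partition the set $O$ of odd numbers into infinite sets $O_1$ and $O_2$, and choose $s_k\in M$ which fixes the even numbers and maps $O$ onto $O_k$. Then $s_ka=a$. Let $\sim$ be the equivalence relation on $M$ generated by $m\sim ms_1$ and $m\sim ms_2$. We must show that, for each $j\in J$, all $m$ with $ma=j$ are equivalent.

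Restricting to $O$, we identify these $m$ with the injections $O\to Z$, where $Z=\N\setminus{\rm im}\,j$. Two injections with disjoint images have the form $ms_1$ and $ms_2$, and so they are equivalent. Every injection $m$ is equivalent to $ms_1$, whose image has infinite complement in $Z$. Given two injections $m$ and $m'$ of the latter kind, choose $n$ and $n'$ with disjoint images, contained in the complements of the images of $m$ and $m'$, respectively. Then $m\sim n\sim n'\sim m'$, which proves the claim. By Proposition~\ref{conduche}, $p$ is exponentiable in $\GTop$.

Now let $D$ be the category obtained from $E$ by splitting $e$ through a new object $d$, and let $\bar p\colon C\to D$ be the composite. Since $\Set^D\simeq\Set^E$, the functor $\bar p$ is exponentiable in $\GTop$. It is an isofibration, since the only isomorphisms of $D$ are identities. Both categories are Cauchy complete, as the only idempotent of $C$ is the identity. But $e$ factors through $d$, and no object of $C$ lies over $d$. Therefore, $\bar p$ is not exponentiable in $\Cat$.
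\end{example}

\end{document}
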